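\documentclass[10pt,reqno]{amsart}
\usepackage[a4paper,left=35mm,right=35mm,top=30mm,bottom=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\renewcommand{\div}{\operatorname{div}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\dx}{\,{\rm d}x}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}
\newtheorem{hyp}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Mean-field games by convex separation]{Weak solutions to first-order stationary mean-field games with Dirichlet conditions by convex separation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ferreira, Gomes, and Tada that first-order stationary monotone mean-field games with Dirichlet conditions have weak solutions. A single test pair shows that the operator of the game dominates a convex functional with a weakly compact sublevel set. Separating two convex sets in $\Rr^n$ then shows that this sublevel set contains a weak solution. The proof uses no regularization, no approximate solutions, and no fixed-point or existence theorem for monotone operators.
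\end{abstract}

\maketitle

\section{Introduction}

Mean-field games (MFGs), which go back to Lasry and Lions \cite{LL} and to Huang, Malham\'e, and Caines \cite{HMC}, describe equilibria among very many optimizing agents. This note concerns the following model, studied by Ferreira, Gomes, and Tada in \cite{FGT}.

\begin{problem}\label{P}
The data are a bounded open set $\Omega\subset\Rr^d$ with smooth boundary, an exponent $\gamma>1$, a Hamiltonian $H\in C^\infty(\overline\Omega\times\Rr^d)$, an increasing function $g\in C^\infty([0,\infty))$, and $V,\phi,h\in C^\infty(\overline\Omega)$ with $\phi\geq0$ and $\int_\Omega\phi\dx=1$. The unknown is a pair $(m,u)\in L^1(\Omega)\times W^{1,\gamma}(\Omega)$, with $m\geq0$, that solves
\[
\begin{cases}
-u-H(x,Du)+g(m)-V(x)=0 & \text{in }\Omega,\\
m-\div\big(mD_pH(x,Du)\big)-\phi=0 & \text{in }\Omega,\\
u=h & \text{on }\partial\Omega.
\end{cases}
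\]
\end{problem}

The function $u$ is an agent's value function, and $m$ is the density of the population. Agents enter at rate $\phi$, interact through $g$, and pay $h$ if they cross the boundary.

Weak solutions defined by monotonicity were constructed for periodic MFGs in \cite{FG} and for Problem~\ref{P} in \cite{FGT}. Both papers use a high-order regularization, a method surveyed in \cite{FGTsurvey}. Later proofs are lighter. Ferreira, Gomes, and \"U\c{c}er \cite{FGU} work on the torus with a low-order regularization and an existence theorem for coercive monotone operators; under power growth, they also obtain strong solutions. Alharbi and Gomes \cite{AG} treat mixed boundary conditions by penalization and the Browder--Minty theorem. For time-dependent games, Gomes and \"U\c{c}er \cite{GU} combine a low-order regularization with an extension of the Debrunner--Flor theorem \cite{DF} to unbounded domains. These three works solve a perturbed problem in a reflexive space and then remove the perturbation, and they assume power growth in the density. In \cite{FGT}, by contrast, $g$ may tend to infinity arbitrarily slowly, and the density is sought in the non-reflexive space $L^1(\Omega)$.

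We recall the notion of solution in \cite{FGT}. Fix an integer $k$ with $2k>\frac d2+2$, and set
\[
\Aa:=\{\eta\in H^{2k}(\Omega)\mid\eta\geq0\},\qquad
H_h^{2k}(\Omega):=h+H_0^{2k}(\Omega),\qquad
\Tt:=\Aa\times H_h^{2k}(\Omega).
\]
The set $\Tt$ of test pairs is a convex subset of $X:=L^1(\Omega)\times W^{1,\gamma}(\Omega)$. For $z=(\eta,v)\in\Tt$ and $w=(w_1,w_2)\in X$, let
\begin{equation}\label{defF}
\begin{aligned}
\langle F[z],w\rangle:={}&\int_\Omega\big(-v-H(x,Dv)+g(\eta)-V\big)w_1\dx\\
&+\int_\Omega\Big(\eta-\div\big(\eta D_pH(x,Dv)\big)-\phi\Big)w_2\dx.
\end{aligned}
\end{equation}
Since $H^{2k}(\Omega)\hookrightarrow C^2(\overline\Omega)$, the coefficients of $w_1$ and $w_2$ are bounded. Thus, $F[z]$ is a continuous linear functional on $X$.

\begin{definition}\label{D}
We call $w=(m,u)\in X$ a weak solution to Problem~\ref{P} if
\begin{itemize}
\item[(D1)] $m\geq0$ in $\Omega$, and $u=h$ on $\partial\Omega$ in the trace sense;
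\item[(D2)] $\langle F[z],z-w\rangle\geq0$ for every $z\in\Tt$.
\end{itemize}
\end{definition}

Our goal is a direct proof of the main theorem of \cite{FGT}, whose hypotheses are listed in Section~\ref{S2}.

\begin{theorem}[Ferreira--Gomes--Tada]\label{T}
Under Assumptions~\ref{A1}--\ref{A7}, Problem~\ref{P} has a weak solution $(m,u)\in L^1(\Omega)\times W^{1,\gamma}(\Omega)$ in the sense of Definition~\ref{D}.
\end{theorem}

The proof in \cite{FGT} adds terms of order $4k$ to both equations, solves two auxiliary problems, couples them through Schaefer's theorem, and passes to the limit by Minty's method. We instead treat (D2) as a system of affine inequalities for $w$ and show that it is consistent.

This point of view is due to Minty \cite{Minty}, who solved finite systems of this type, and to Debrunner and Flor \cite{DF}; see also \cite{Lassonde}. Treating such systems by minimax or separation arguments is classical \cite{Simons}, as is the reduction of a system of convex inequalities to one weighted inequality \cite{FGH}. Among papers on MFGs, \cite{GU} is the closest in its abstract tool. Our estimate merges two computations from \cite[Section~3]{FGT}, one testing with $(\phi,h)$ and one with $m+1$.

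The simplification comes from how these ideas are combined. Testing with $(1,h)$ shows that $F$ itself is coercive, with a \emph{convex} lower bound. If there were no weak solution, separation would produce a weighted average of test pairs, and convexity would place that average in a weakly compact set fixed in advance. There, it contradicts monotonicity. Hence, we need neither to perturb $F$ nor to truncate $\Tt$, and the regularized problem of \cite{FGT} plays no role.

We prove the lower bound and the compactness in Section~\ref{S3}, and Theorem~\ref{T} in Section~\ref{S4}.

\section{Assumptions}\label{S2}

The hypotheses are those of \cite{FGT}, in the same order. In the first three, $C>0$ is a constant and $(x,p)$ ranges over $\Omega\times\Rr^d$.

\begin{hyp}\label{A1}
$D_pH(x,p)\cdot p-H(x,p)\geq\frac1C|p|^\gamma-C$.
\end{hyp}

\begin{hyp}\label{A2}
$H(x,p)\geq\frac1C|p|^\gamma-C$.
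\end{hyp}

\begin{hyp}\label{A3}
$|D_pH(x,p)|\leq C|p|^{\gamma-1}+C$.
\end{hyp}

The next three concern the coupling; in them, $m$ and $m_j$ denote nonnegative functions in $L^1(\Omega)$.

\begin{hyp}\label{A4}
The coupling $g$ is increasing, and each $\delta>0$ admits a constant $C_\delta$ with
\[
\max\Big\{\int_\Omega|g(m)|\dx,\int_\Omega m\dx\Big\}\leq\delta\int_\Omega mg(m)\dx+C_\delta\quad\text{for every }m.
\]
\end{hyp}

\begin{hyp}\label{A5}
The integrals $\int_\Omega mg(m)\dx$ are bounded below uniformly in $m$.
\end{hyp}

\begin{hyp}\label{A6}
Any sequence with $\sup_j\int_\Omega m_jg(m_j)\dx<\infty$ has a subsequence that is weakly convergent in $L^1(\Omega)$.
\end{hyp}

Taking the constant $m=t$ in Assumption~\ref{A4} and dividing by $t|\Omega|$, we find that $\liminf_{t\to\infty}g(t)\geq1/\delta$ for every $\delta>0$. Therefore,
\begin{equation}\label{ginf}
\lim_{t\to\infty}g(t)=\infty.
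\end{equation}
From Assumptions~\ref{A4}--\ref{A6}, we use only \eqref{ginf} and the fact that $g$ is increasing. The last hypothesis is monotonicity, which we need only on $\Tt$.

\begin{hyp}\label{A7}
$\langle F[z]-F[z'],z-z'\rangle\geq0$ for all $z,z'\in\Tt$.
\end{hyp}

\section{Properties of the operator}\label{S3}

In this section, we bound $F$ from below by a convex functional and then show that a sublevel set of this functional is weakly compact. Constants depend only on the data, and we set
\[
z_0:=(1,h)\in\Tt.
\]

\begin{proposition}\label{coercive}
Let Assumptions~\ref{A1}--\ref{A4} hold. There are $c>0$ and a continuous convex function $\Phi:[0,\infty)\to\Rr$, with $\Phi(t)/t\to\infty$ as $t\to\infty$, such that
\begin{equation}\label{key}
\langle F[z],z-z_0\rangle\geq E(z):=\int_\Omega\big(\Phi(\eta)+c|Dv|^\gamma\big)\dx
\quad\text{for all }z=(\eta,v)\in\Tt.
\end{equation}
\end{proposition}

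\begin{proof}
Since $v-h$ vanishes on $\partial\Omega$, we may integrate by parts in \eqref{defF}. The two terms containing $\eta v$ cancel, which leaves
\begin{equation}\label{identity}
\begin{aligned}
\langle F[z],z-z_0\rangle={}&\int_\Omega(\eta-1)g(\eta)\dx\\
&+\int_\Omega\eta\,\big[D_pH(x,Dv)\cdot(Dv-Dh)-H(x,Dv)-V-h\big]\dx\\
&+\int_\Omega\big(H(x,Dv)+(1-\phi)v+V+\phi h\big)\dx.
\end{aligned}
\end{equation}
We bound the three integrals in turn. Because $g$ is increasing, $(t-1)g(t)\geq\int_1^tg(s)\,{\rm d}s$ for all $t\geq0$. By Assumptions~\ref{A1} and \ref{A3}, the square bracket is at least
\[
\tfrac1C|Dv|^\gamma-C|Dv|^{\gamma-1}-C\geq-C_1.
\]
By Assumption~\ref{A2} and Poincar\'e's inequality for $v-h$, the third integral is at least
\[
\tfrac1C\|Dv\|_{L^\gamma(\Omega)}^\gamma-C\|Dv\|_{L^\gamma(\Omega)}-C\geq c\|Dv\|_{L^\gamma(\Omega)}^\gamma-C_2|\Omega|
\]
for some $c>0$, since $\gamma>1$. As $\eta\geq0$, we obtain \eqref{key} with
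\[
\Phi(t):=\int_1^tg(s)\,{\rm d}s-C_1t-C_2.
\]
This function is convex because $g$ is increasing, and superlinear by \eqref{ginf}.
\end{proof}

The function $\Phi$ is bounded below, say by $-b$. So, the formula in \eqref{key} defines a convex functional $E$, with values in $(-\infty,\infty]$, on the convex set of pairs in $X$ that satisfy (D1). We look for a solution in
\[
Q:=\{w\in X\mid w\text{ satisfies (D1) and }E(w)\leq0\}.
\]

We use the theorems of de la Vall\'ee Poussin and Dunford--Pettis in the following form: if $\Psi:[0,\infty)\to[0,\infty)$ is continuous and $\Psi(t)/t\to\infty$ as $t\to\infty$, then any set on which $\int_\Omega\Psi(|m|)\dx$ is bounded has weakly compact closure in $L^1(\Omega)$. See \cite[Theorem~2.29]{FL} and \cite[Theorem~4.30]{Brezis}.

\begin{lemma}\label{compact}
Let Assumptions~\ref{A1}--\ref{A4} hold. Then, $Q$ is a convex, weakly compact subset of $X$ that contains $z_0$.
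\end{lemma}

\begin{proof}
Taking $z=z_0$ in \eqref{key} gives $z_0\in Q$. The set $Q$ is convex, and it is closed by Fatou's lemma and the continuity of the trace. Hence, it is weakly closed. For $(m,u)\in Q$, we have
\[
\int_\Omega\big(\Phi(m)+b\big)\dx+c\int_\Omega|Du|^\gamma\dx\leq b|\Omega|,
\]
and both terms on the left are nonnegative. By the criterion above, $m$ ranges over a relatively weakly compact subset of $L^1(\Omega)$. By Poincar\'e's inequality, $u$ ranges over a bounded subset of the reflexive space $W^{1,\gamma}(\Omega)$. Thus, $Q$ is a weakly closed subset of a product of two weakly compact sets.
\end{proof}

\section{Proof of Theorem~\ref{T}}\label{S4}

We now show that $Q$ contains a weak solution. Afterwards, we note that some of the hypotheses can be removed.

\begin{proof}[Proof of Theorem~\ref{T}]
Every point of $Q$ satisfies (D1). Suppose that none satisfies (D2). Then, the weakly open sets $\{w\in X\mid\langle F[z],w-z\rangle>0\}$, with $z\in\Tt$, cover $Q$. By Lemma~\ref{compact}, finitely many of them, given by $z_1,\dots,z_n\in\Tt$, already cover $Q$. In other words, the nonempty compact convex set
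\[
\Big\{\big(\langle F[z_1],w-z_1\rangle,\dots,\langle F[z_n],w-z_n\rangle\big)\ \Big|\ w\in Q\Big\}\subset\Rr^n
\]
does not meet the closed convex cone $(-\infty,0]^n$. Separating the two sets strictly, we get $\lambda\in\Rr^n\setminus\{0\}$ such that
\begin{equation}\label{sep}
\sum_{i=1}^n\lambda_i\langle F[z_i],w-z_i\rangle>\sup_{y\in(-\infty,0]^n}\lambda\cdot y\geq0\quad\text{for all }w\in Q.
\end{equation}
The supremum is finite, so each $\lambda_i$ is nonnegative. We normalize $\lambda$ so that $\sum_i\lambda_i=1$ and set $\bar z:=\sum_i\lambda_iz_i\in\Tt$.

The convexity of $E$, the bound \eqref{key}, and \eqref{sep} with $w=z_0$ give
\[
E(\bar z)\leq\sum_{i=1}^n\lambda_iE(z_i)\leq\sum_{i=1}^n\lambda_i\langle F[z_i],z_i-z_0\rangle<0.
\]
Therefore, $\bar z\in Q$, and we may also take $w=\bar z$ in \eqref{sep}. By Assumption~\ref{A7},
\[
0<\sum_{i=1}^n\lambda_i\langle F[z_i],\bar z-z_i\rangle\leq\sum_{i=1}^n\lambda_i\langle F[\bar z],\bar z-z_i\rangle=\langle F[\bar z],\bar z-\bar z\rangle=0.
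\]
This contradiction shows that some $(m,u)\in Q$ satisfies (D2).
\end{proof}

\begin{remark}
In the setting of Problem~\ref{P}, the conclusion of Theorem~\ref{T} holds under Assumption~\ref{A2}, Assumption~\ref{A7}, and \eqref{ginf} alone. Indeed, Assumptions~\ref{A1} and \ref{A3} served only to bound the second integral in \eqref{identity} from below by $-C_1\int_\Omega\eta\dx$, and monotonicity gives the same bound. For $(\eta,v)\in\Tt$ and $t>0$, apply Assumption~\ref{A7} to $(t\eta,v)$ and $(0,h)$, integrate by parts, and divide by $t$. The result is
\[
\int_\Omega\eta\,\big[D_pH(x,Dv)\cdot(Dv-Dh)-H(x,Dv)+H(x,Dh)+g(t\eta)-g(0)\big]\dx\geq0.
\]
Since $\eta$ is bounded, $g(t\eta)\to g(0)$ uniformly as $t\to0$. This yields the required bound with $C_1=\|H(\cdot,Dh)+V+h\|_{L^\infty(\Omega)}$.
\end{remark}

\end{document}
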